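\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\F}{\mathbb{F}}

\title{\bf Robotaxi Assignment Games\\in the Plane and in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In a robotaxi assignment game, a leader commits to a matching of its vehicles to $n$ riders, and a follower then steals as many riders as it can by offering closer vehicles. Caragiannis, Kollias, Roghani, Schild, and Sinop asked whether the leader's optimal deterministic payoff has a polynomial-time approximation scheme in the Euclidean plane or in planar graphs. We show that it has none unless $\mathrm{P}=\mathrm{NP}$. In both settings, for an absolute constant $\gamma>0$, it is NP-hard to distinguish payoff $0$ from payoff at least $\gamma n$. We also show that near-ties in distance are the only obstacle. For all fixed $\varepsilon,\delta>0$, a randomized polynomial-time algorithm for both settings comes within $\varepsilon n$ of the original optimum, provided that riders do not switch firms for a gain of a factor $1+\delta$ or less.
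\end{abstract}

\section{Introduction}
A robotaxi operator decides centrally which vehicle is offered to which rider. When two operators serve one city and riders take the closer vehicle, the operator that commits first must plan against a rival who sees the commitment. Caragiannis et al.~\cite{CKRSS} model this as the \emph{robotaxi assignment game}, with $n$ riders and two fleets of $n$ vehicles. They compute the leader's optimal deterministic payoff exactly on a line, and within an additive error of $n/2$ in general. For general metrics, they prove that it is NP-hard to decide whether the payoff is positive, and NP-hard to approximate it within $(1/24-\delta)n$.

Their hard instances bear no resemblance to a city. They therefore ask about the two settings that matter for road networks, the Euclidean plane and planar graphs: is there a polynomial-time approximation scheme (PTAS), or is the problem APX-hard? Even NP-hardness was left open.

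One might expect a scheme, since separators and local search provide one for many planar covering and packing problems. Moreover, the usual way to make an instance planar replaces each crossing by a gadget. This inflates the instance until a linear gap becomes negligible.

\subsection{Our contribution and techniques}
Our main result (Theorem~\ref{thm:main}) answers the question in both settings: it is NP-hard to distinguish optimal payoff $0$ from optimal payoff at least $\gamma n$. This rules out, at once, every finite multiplicative guarantee, an additive PTAS, and a PTAS for the number of stolen riders. Thus both forms of hardness in~\cite{CKRSS} hold in the plane, though with a smaller constant.

The reduction has linear size and uses no crossing gadgets. We represent each edge of a vertex cover instance by two tangent disks, with riders at the centres and the leader's vehicles at the point of contact. The edges come in constantly many levels. Disks overlap heavily, but a rider can reach the vehicles of another edge only if that edge has a lower level. Each level has as many riders as vehicles, so these extra options give the leader nothing.

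This representation works for graphs that are unions of constantly many order-preserving matchings. We therefore need vertex cover to have a hard linear gap on such graphs (Theorem~\ref{thm:mono}). That statement serves only as a tool here. We know of no published source for it, so we prove it in full.

Our second result (Theorem~\ref{thm:alg}) identifies the cause of the hardness. Suppose that riders have \emph{inertia} $\delta$: they switch only if the follower's vehicle is closer by a factor of more than $1+\delta$. For constant $\delta$, we can retain as many riders as the optimum of the original game, up to $\varepsilon n$, in every edge-weighted planar graph and in the plane. For $\delta\le n^{-7}$, the hardness persists.

\subsection{Related work}
The closest work is~\cite{CKRSS}, from which we take the model and the use of K\H{o}nig's theorem. For the one-round discrete Voronoi game, in which firms place uncapacitated facilities, de Berg et al.~\cite{BKM} give a polynomial-time algorithm on the line and prove hardness of exact optimization in the plane. Approximation schemes in planar settings go back to Baker~\cite{Baker} and Arora~\cite{Arora}, and Mustafa and Ray~\cite{MR} give one for hitting sets of disks.

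Our reduction relies on the monotone expanders of Bourgain and Yehudayoff~\cite{BY}. Dvir and Wigderson~\cite{DW} observed that replacement products preserve monotonicity. Drawing a monotone matching as nested arcs is standard in the study of book embeddings; see~\cite{DSW}. Bonnet et al.~\cite{BDD} prove, under the Exponential-Time Hypothesis, that independent set is hard to approximate at bounded twin-width. Their gap comes from lexicographic powers, whereas we need a linear gap on sparse graphs. Our proof of Theorem~\ref{thm:mono} combines local decoding along lines~\cite{BF}, proofs of proximity~\cite{BGHSV,DR}, expander replacement~\cite{PY}, and the conflict graph of~\cite{FGLSS}.

Our algorithm uses shifting in the style of~\cite{Baker,Arora}, together with structural results on planar metrics~\cite{KPR,AGGNT,FKS,CCLMST,BP}. Routing distances through hubs in a graph of bounded treewidth is an idea that appears in~\cite{CCLMST}.

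\subsection{Roadmap}
Section~\ref{sec:prelim} defines the game. Section~\ref{sec:hard} gives the geometric reduction, and Section~\ref{sec:mono} constructs the graphs it starts from. Section~\ref{sec:alg} presents the algorithm. Open problems appear in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}
There are $n$ riders $X$, $n$ robotaxis $Y$ of Firm~1 (the leader), and $n$ robotaxis $Z$ of Firm~2 (the follower), located in a metric space with distance $d$. Locations may coincide. Firm~1 chooses a perfect matching $M_1$ between $X$ and $Y$, and Firm~2 responds with a perfect matching $M_2$ between $X$ and $Z$. With inertia $\delta\ge0$, rider $x$ is stolen if $(1+\delta)d(x,M_2(x))<d(x,M_1(x))$. The \emph{Stackelberg payoff} of $M_1$ is the number of riders not stolen under a best response. The game of~\cite{CKRSS} is the case $\delta=0$, and $\opt$ denotes its optimal Stackelberg payoff.

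A \emph{$\delta$-plan} is a pair $(M,T)$, where $M$ is a partial matching between $X$ and $Y$ and $T\subseteq Z$, such that
\[
(x,y)\in M\ \text{ and }\ (1+\delta)d(x,z)<d(x,y)\quad\Longrightarrow\quad z\in T .
\]
Its \emph{value} is $|M|-|T|$. A \emph{plan} is a $0$-plan. The next lemma restates a characterization from~\cite{CKRSS}.

\begin{lemma}\label{lem:plan}
With inertia $\delta$, the optimal Stackelberg payoff equals the maximum value of a $\delta$-plan $(M,T)$. Every perfect matching that extends $M$ has payoff at least $|M|-|T|$.
\end{lemma}
\begin{proof}
Given $M_1$, join $x$ to $z$ if $z$ can steal $x$. By K\H{o}nig's theorem, the payoff of $M_1$ is $n$ minus the minimum size of a vertex cover of this bipartite graph. If $M_1$ extends $M$, then $T$ and the riders not matched in $M$ form a cover of size $n-|M|+|T|$. Conversely, given a cover $S\cup T$ with $S\subseteq X$ and $T\subseteq Z$, restricting $M_1$ to $X\setminus S$ gives a $\delta$-plan of value $n-|S|-|T|$.
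\end{proof}

We pass from the plane to planar graphs as follows.

\begin{lemma}\label{lem:draw}
Given a finite set $P\subset\mathbb{Q}^2$ and a rational $e>0$, one can compute in polynomial time an integer $E$ and a connected planar graph $G$ with positive integer edge lengths and $P\subseteq V(G)$, such that $d\le (e/E)\,d_G\le d+e$ on $P$. The total edge length is polynomial in $|P|$ and $\mathrm{diam}(P)/e$.
\end{lemma}
\begin{proof}
Draw all segments between points of $P$ and make every crossing a vertex. The resulting plane graph has $E=O(|P|^4)$ edges and reproduces the distances in $P$ exactly. Round every edge length up to a multiple of $e/E$, and use $e/E$ as the unit.
\end{proof}

\section{Approximating the optimal payoff in the plane is hard}\label{sec:hard}
We will prove the following statement.

\begin{theorem}\label{thm:main}
There is a constant $\gamma>0$ such that it is NP-hard to distinguish between $\opt=0$ and $\opt\ge\gamma n$ in each of the following settings:
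\begin{enumerate}
\item the Euclidean plane, with integer coordinates of absolute value $O(n^6)$;
\item shortest-path metrics of unweighted planar graphs.
\end{enumerate}
The same holds for the optimal payoff with any inertia $\delta\le n^{-7}$.
\end{theorem}

Call a graph on $[N]=\{1,\dots,N\}$ \emph{$K$-monotone} if its edges are partitioned into $K$ classes, each of the form $\{u_1w_1,\dots,u_kw_k\}$ with $u_1<\dots<u_k$ and $w_1<\dots<w_k$. Let $\tau$ denote the minimum size of a vertex cover. We reduce from the following problem, whose hardness is proved in Section~\ref{sec:mono}.

\begin{theorem}\label{thm:mono}
There are constants $K$ and $\gamma'>0$ such that, given a $K$-monotone graph $H$ on $[N]$ with its classes and an integer $0\le\theta\le N$, it is NP-hard to distinguish between $\tau(H)\le\theta-\gamma'N$ and $\tau(H)\ge\theta$.
\end{theorem}

From $H$ and $\theta$, we construct a game with $O(N)$ riders and $\opt=\max\{0,\theta-\tau(H)\}$.

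\subsection{Representing edges by tangent disks}
Let $L_\ell=20^\ell N$ and $L=L_K$. For $\ell\in[K]$, replace the $j$-th edge $u_jw_j$ of class $\ell$ by the path
\[
u_j,\quad L_\ell-2j,\quad L_\ell-2j+1,\quad w_j .
\]
All new vertices are distinct integers in $(N,L]$. Call the resulting graph $H'$. Subdividing an edge twice raises $\tau$ by exactly one~\cite{Poljak}, so $\tau(H')=\tau(H)+|E(H)|$.

Place each vertex $a$ of $H'$ at the point $(a,0)$. Each edge receives a \emph{level} and a \emph{side} of the horizontal axis. The first edge of the path above has level $\ell$ and the upper side. The last has level $\ell$ and the lower side. The middle edge has level $0$ and the upper side. By monotonicity, the edges with a given side and a given level $\ell\ge1$ are strictly nested intervals. Their lengths lie in $[0.85L_\ell,L_\ell]$.

Consider an edge $ab$ with $\lambda=b-a>0$ and a parameter $t\in[1/2,2]$. On its side, draw the disks of radii $\lambda t/2$ and $\lambda/(2t)$ that touch the axis at $a$ and $b$, respectively. The product of the radii is $\lambda^2/4$, so the disks are externally tangent. Their \emph{contact point} has height (distance from the axis) $\lambda t/(1+t^2)$. At level $0$ we take $t=1$, so the radii and the height equal $1/2$. At level $\ell\ge1$,
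\begin{equation}\label{eq:sizes}
\text{the radii lie in }[L_\ell/5,L_\ell]\text{ and the height lies in }[L_\ell/3,L_\ell/2].
\end{equation}
The \emph{power} of a point $p$ with respect to a disk with centre $o$ and radius $\rho$ is $|p-o|^2-\rho^2$.

\begin{lemma}\label{lem:disks}
One can compute rational parameters in polynomial time such that the following holds. If $e\ne f$ are edges and the level of $f$ is at least that of $e$, then the contact point of $f$ has power at least $1/10$ with respect to both disks of $e$.
\end{lemma}
\begin{proof}
Suppose that $e$ and $f$ have different sides, or different levels, or both have level $0$. Then the contact point of $f$ is at distance at least $1/2$ from both disks of $e$. For different sides this is immediate. For different levels it follows from~\eqref{eq:sizes}. At level $0$, the contact point is at distance at least $3/2$ from both centres. So the power is at least $1/4$.

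It remains to handle one side of one level $\ell\ge1$. List its edges $a_jb_j$ from the innermost to the outermost, let $\lambda_j=b_j-a_j$, and set
\[
t_1=1,\qquad t_{j+1}=t_j\cdot\frac{b_j-a_{j+1}}{b_{j+1}-a_j}.
\]
The fraction lies between $\lambda_j/\lambda_{j+1}$ and $\lambda_{j+1}/\lambda_j$. Hence $t_j\in[\lambda_1/\lambda_j,\lambda_j/\lambda_1]\subseteq[1/2,2]$.

Let $p_j$ be the $j$-th contact point and $y_j$ its height, and put $F_j(c)=|p_j-(c,0)|^2/y_j$. With respect to the disk of radius $\rho$ that touches the axis at $c$ on this side, $p_j$ has power $y_j(F_j(c)-2\rho)$. Thus $F_j(a_j)=\lambda_jt_j$ and $F_j(b_j)=\lambda_j/t_j$. These two values and the leading coefficient $1/y_j$ determine the quadratic $F_j$, namely
\[
F_j(c)=\frac{(c-a_j)^2/t_j+t_j(c-b_j)^2}{\lambda_j}.
\]

We compare two consecutive edges. Omit the index $j$ and use primes for $j+1$. Let $\alpha=a-a'\ge1$ and $\beta=b'-b\ge1$. Then $t'=t(\lambda+\alpha)/(\lambda+\beta)$, and $\Pi:=(\lambda+\alpha)(\lambda+\beta)=\lambda\lambda'+\alpha\beta\ge\lambda\lambda'+1$. Keeping one of the two terms in each case gives
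\begin{align*}
F'(a)&\ge t\,\Pi/\lambda'\ge F(a)+t/\lambda', & F'(b)&\ge \Pi/(t\lambda')\ge F(b)+1/(t\lambda'),\\
F(a')&\ge t'\,\Pi/\lambda\ge F'(a')+t'/\lambda, & F(b')&\ge \Pi/(t'\lambda)\ge F'(b')+1/(t'\lambda).
\end{align*}
All four margins are at least $1/(2L_\ell)$. The polynomial $F'-F$ has degree at most two and has signs $-,+,+,-$ at $a',a,b,b'$. It is therefore positive on $[a,b]$ and negative outside $(a',b')$.

Now fix $i$ and $c\in\{a_i,b_i\}$. We have shown that $F_j(c)$ decreases in $j$ up to $j=i$ and increases afterwards. The two steps adjacent to $i$ have size at least $1/(2L_\ell)$. Since $F_i(c)$ is twice the radius of the $i$-th disk at $c$, every $p_j$ with $j\ne i$ has power at least $y_j/(2L_\ell)\ge1/6$ with respect to that disk.
\end{proof}

\subsection{The reduction}
Set
\[
Q=K+1,\quad m=2Q|E(H')|,\quad \theta'=\theta+|E(H)|,\quad B=m+\theta',\quad \eta=\frac1{200L},\quad R=10L^2 .
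\]
The game is defined as follows.
\begin{itemize}
\item For each edge $e$ of $H'$, there are $Q$ \emph{ordinary riders} at the centre of each of its two disks. Firm~1 has $Q$ \emph{inner robotaxis} at the contact point. It also has $Q$ \emph{outer robotaxis} at a point at distance $2\eta$ from the contact point along the common tangent of the two disks. All of these inherit the level of $e$.
\item Two further disks, with centres $(0,\pm R)$ and radius $R$, touch the axis at $0$. There are $2B$ \emph{bonus riders} at $(0,R)$, and Firm~1 has $2B$ \emph{bonus robotaxis} at $(2\eta,2R)$. Likewise, there are $2B+\theta'$ bonus riders at $(0,-R)$ and as many bonus robotaxis at $(2\eta,-2R)$.
\item Firm~2 has three kinds of robotaxis. For each ordinary rider there is one \emph{toll} at its location, and there are $B$ tolls at each of the points $(0,\pm R)$. For each vertex $a$ of $H'$, there is one \emph{switch} at $(a+\eta,0)$, and there are $Q\deg(a)$ \emph{guards} at $(a+3\eta,0)$. For $a=0$, there are $2B$ switches at $(\eta,0)$ and $5B$ guards at $(3\eta,0)$.
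\item So far there are $5B$ riders, $5B$ robotaxis of Firm~1, and $n=2m+|V(H')|+9B$ robotaxis of Firm~2. We add $n-5B$ \emph{dummy riders} at $(3\eta,0)$ and as many \emph{dummy robotaxis} of Firm~1 at $(0,10R)$.
\end{itemize}
Note that $n=\Theta(N)$. Intuitively, putting a switch into $T$ selects a vertex for the cover, and guards stop riders from reaching further. The tolls make it unprofitable to use only part of the construction.

Every non-dummy rider is the centre of a disk. The point $a$ at which that disk touches the axis is the rider's \emph{base}. For an ordinary rider of edge $e$, we call \emph{forbidden} the bonus robotaxis and the robotaxis of all other edges whose level is at least that of $e$. For a bonus rider, the forbidden robotaxis are the bonus robotaxis of the other side.

\begin{lemma}\label{lem:compare}
The following comparisons hold, each with a margin of at least $\mu=\eta^2/(24R)$.
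\begin{enumerate}
\item[(C1)] For a non-dummy rider with base $a$, the following groups are in strictly increasing order of distance: its own inner robotaxis, if any; the switches of $a$; its own outer or bonus robotaxis; the guards of $a$; all other switches and guards, together with its forbidden robotaxis.
\item[(C2)] A bonus rider is closer to every toll on its side than to its own bonus robotaxis.
\item[(C3)] Every rider is closer to the robotaxis of Firm~2 at its own location than to any robotaxi of Firm~1.
\item[(C4)] Every rider is closer to every robotaxi of Firm~2 than to any dummy robotaxi.
\end{enumerate}
\end{lemma}
\begin{proof}
All distances are at most $12R$, so it suffices to find a margin of $\eta^2$ between squared distances.

For (C1), consider powers with respect to the rider's disk. A point at distance $s$ from the circle's point of tangency along a tangent line has power $s^2$. So the first four groups have powers $0$, $\eta^2$, $4\eta^2$, and $9\eta^2$. The last group has power at least $1/20$. This is clear for switches, guards, and bonus robotaxis, and Lemma~\ref{lem:disks} gives it for inner robotaxis. Every contact point is within $2L$ of every ordinary rider. Hence moving it by $2\eta$ lowers its power by at most $8\eta L=1/25$, which handles the outer robotaxis.

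For (C2), a toll of an ordinary rider on the same side has power at most $2L^2-R<0$, since its height is at least $1/2$. The remaining tolls on that side have power $-R^2$.

For (C3), we check that every rider is at distance at least $1/3$ from $Y$. For an ordinary rider, its own and its forbidden robotaxis lie outside the interior of its disk. Robotaxis of lower level have much smaller height than the rider, by~\eqref{eq:sizes}. Dummy riders lie on the axis, while all of $Y$ has height at least $1/2-2\eta$. Bonus riders are far from $Y$.

For (C4), the two distances are at most $3R$ and at least $9R$, respectively.
\end{proof}

\subsection{Correctness of the reduction}
\begin{lemma}\label{lem:value}
Replace the distances between riders and robotaxis by any numbers that satisfy the strict comparisons (C1)--(C4). Then $\opt=\max\{0,\theta-\tau(H)\}$.
\end{lemma}
\begin{proof}
Recall that $\theta-\tau(H)=\theta'-\tau(H')$, and that the empty plan has value $0$.

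Let $A$ be a minimum vertex cover of $H'$. Let $T$ consist of all tolls and the switches of $A\cup\{0\}$. Match the bonus riders to their bonus robotaxis. For each edge, choose an endpoint in $A$. Match the edge's riders with that base to its outer robotaxis, and its other riders to its inner robotaxis. By (C1), this is a plan. Its value is
\[
5B-(m+2B)-2B-|A|=\theta'-\tau(H').
\]

Conversely, let $(M,T)$ be a plan of positive value. It uses no dummy robotaxi, since otherwise $T=Z$ by (C4). Hence $|M|\le5B$, so $T$ does not contain all $5B$ guards of $0$. By (C3), no dummy rider is matched.

For each vertex $a$ of $H'$ whose guards all lie in $T$, delete from $M$ the at most $Q\deg(a)$ riders with base $a$. Call the result $M'$, and let $T'$ be $T$ without its guards. Then $|M'|-|T'|\ge|M|-|T|>0$. Every rider in $M'$ has a guard of its base outside $T$. By (C1), it is not matched to a forbidden robotaxi. We distinguish three cases, according to the number of sides on which $M'$ uses a bonus robotaxi.

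\paragraph{Case 1: neither side.} Then $|M'|\le m$. If a bonus rider is matched, then $|T'|\ge B\ge m$ by (C3). Otherwise, $T'$ contains the toll of every matched rider, again by (C3). In both situations $|M'|\le|T'|$, a contradiction.

\paragraph{Case 2: one side.} Then $|M'|\le m+2B+\theta'=3B$. A bonus robotaxi can be matched only to a bonus rider of its side. So $T'$ contains the $B$ tolls at that rider's location and the $2B$ switches of $0$. This is again a contradiction.

\paragraph{Case 3: both sides.} By (C1) and (C2), $T'$ contains all $m+2B$ tolls and the $2B$ switches of $0$. Let $A$ be the set of vertices of $H'$ whose switch lies in $T'$. Let $u_\ell$ be the number of edges of level $\ell$ with no endpoint in $A$.

Fix $\ell$. Consider the $2Qu_\ell$ riders of these edges, together with all ordinary riders of level below $\ell$. They can be matched only to the $Qu_\ell$ inner robotaxis of these edges and to robotaxis of level below $\ell$. Each level has as many riders as robotaxis, so at least $Qu_\ell$ of these riders are unmatched. There are $Q$ levels, and therefore
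\[
|M'|\le5B-Q\max_\ell u_\ell\le5B-\sum_\ell u_\ell .
\]
Adding one endpoint of each uncovered edge to $A$ gives a vertex cover, so $|A|+\sum_\ell u_\ell\ge\tau(H')$. Consequently,
\[
|M|-|T|\le 5B-\sum_\ell u_\ell-(m+4B+|A|)\le\theta'-\tau(H').\qedhere
\]
\end{proof}

We can now complete the proof of Theorem~\ref{thm:main}. By Lemmas~\ref{lem:compare} and~\ref{lem:value}, the formula for $\opt$ survives any change of less than $\mu/2$ in each distance.

Round all locations to a grid of spacing $\mu/10$. This changes each distance by at most $0.15\mu$. After rescaling, the coordinates are integers of absolute value $O(R/\mu)=O(n^6)$. For planar graphs, apply Lemma~\ref{lem:draw} with $e=\mu/10$ to the rounded locations, and subdivide the edges into unit edges. The resulting graph has polynomial size. Finally, inertia $\delta$ amounts to multiplying the distances to $Z$ by $1+\delta$. For $\delta\le n^{-7}$ and large $n$, this changes them by at most $\mu/10$.

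In every case the optimal payoff is $\max\{0,\theta-\tau(H)\}$. Since $n=\Theta(N)$, Theorem~\ref{thm:mono} gives the claimed gap.\qed

\section{Vertex cover in monotone graphs}\label{sec:mono}
We now prove Theorem~\ref{thm:mono}. We use three published results.
\begin{enumerate}
\item[(T1)] \emph{The PCP theorem}~\cite{AS,ALMSS}. For some $\gamma_0>0$, it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment violates at least a $\gamma_0$ fraction of the clauses.
\item[(T2)] \emph{Proofs of proximity}~\cite{BGHSV,DR,Dinur}. There are constants $q$ and $\beta>0$ and a polynomial-time algorithm that turns a Boolean circuit into a list of tests. Each test reads $q$ bits from the circuit's input and an auxiliary string. For an accepted input, some auxiliary string passes all tests. For an input at relative Hamming distance at least $1/24$ from every accepted input, every auxiliary string fails at least a $\beta$ fraction of the tests.
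\item[(T3)] \emph{Monotone expanders}~\cite{BY}. There are constants $d_0$ and $\alpha>0$ such that, for every sufficiently large $k$, one can construct in time polynomial in $k$ strictly increasing partial maps $\psi_1,\dots,\psi_{d_0}$ from $[k]$ to $[k]$ with $|\bigcup_i\psi_i(A)|\ge(1+\alpha)|A|$ whenever $|A|\le k/2$.
\end{enumerate}
We need one consequence of (T3). Suppose a labelling of $[k]$ gives different labels to $u$ and $\psi_i(u)$ for $t$ pairs $(u,i)$. Then at most $t/\alpha$ elements differ from a fixed most frequent label. Indeed, every other label class $A$ has size at most $k/2$, and so contributes at least $\alpha|A|$ such pairs with $u\in A$.

Our aim is a proof system whose queries are translations of a random lattice point, because translations preserve the lexicographic order. We use the following code twice.

\begin{lemma}\label{lem:code}
Let $p>D$ be prime and let $k\le\binom{m+D-1}{D}$. In time polynomial in $p^m$, one can find $e_1,\dots,e_k\in\F_p^m$ with the following property. For each $a\in\{0,1\}^k$ there is a function $P_a:\F_p^m\to\F_p$ such that, for all $i$ and $z$, the map $s\mapsto P_a(z+se_i)$ is a polynomial of degree at most $D$ whose coefficient of $s^D$ is $a_i$.
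\end{lemma}
\begin{proof}
The monomials of total degree $D<p$ are linearly independent functions on $\F_p^m$, and there are at least $k$ of them. Gaussian elimination therefore finds $k$ points $e_i$ at which homogeneous polynomials of degree $D$ can take arbitrary values. Choose such a polynomial with $P_a(e_i)=a_i$ for all $i$. By homogeneity, the coefficient of $s^D$ in $P_a(z+se_i)$ is $P_a(e_i)$.
\end{proof}

We view $P_a$ as a periodic function on $\mathbb{Z}^m$, and write $[v]\in\{0,\dots,p-1\}^m$ for the representative of $v\in\F_p^m$. The \emph{boxes} of the code are $U=\{1,\dots,mp\}^m$ and $U_+=\{1,\dots,(m+1)p\}^m$. They satisfy $U+[v]\subseteq U_+$ and $|U_+|\le3|U|$.

Fix a formula as in (T1), with clause set $\mathcal C$ and $k$ variables, where $k$ is large. Call it \emph{far} if it is of the second kind.

\paragraph{Step 1: translated queries to short strings.}
Apply Lemma~\ref{lem:code} with
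\[
m=1+\lceil\log k/\log\log k\rceil,\qquad D=(m-1)\lceil\log k\rceil,\qquad 2D<p\le4D .
\]
This is possible because $\binom{m+D-1}{m-1}\ge(D/(m-1))^{m-1}\ge k$. Moreover, $|U_+|=k^{O(1)}$.

Encode the elements of $\F_p$ by Hadamard codewords of a common length at most $2p$. A \emph{line word} is the concatenation of the encodings of $f(s)$ over $s\in\F_p$, where $f$ is a polynomial of degree at most $D$. Its \emph{value} is the coefficient of $s^D$ in $f$. Distinct line words differ in more than a quarter of their positions.

For each clause $c$, take a circuit of size $p^{O(1)}$ that accepts three words exactly when they are line words whose values are bits satisfying $c$. Apply (T2) to it. There are only eight different circuits. By repeating tests, we may therefore index all the lists by one set $[r_0]$, where $r_0$ is large and polylogarithmic in $k$.

A \emph{first proof} consists, for each $z\in U_+$, of a string $G(z)$ of the length of a Hadamard codeword and an auxiliary string $\Pi_c(z)$ for each clause $c$. For $z\in U$, let $w_i(z)$ be the concatenation of $G(z+[se_i])$ over $s\in\F_p$. The test $(c,r,z)$ is the $r$-th test for $c$, run on the words $w_i(z)$ of the three variables of $c$, with auxiliary string $\Pi_c(z)$.

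If $a$ satisfies the formula, let $G(z)$ encode $P_a(z)$. Then suitable auxiliary strings pass all tests.

Suppose instead that the formula is far, and fix any first proof and any $z\in U$. For each $i$, choose a line word nearest to $w_i(z)$. Set $a_i=1$ if its value is $1$, and $a_i=0$ otherwise. Every other line word is at relative distance at least $1/8$ from $w_i(z)$. Hence, if $a$ violates $c$, the input for $c$ is at distance at least $1/24$ from every accepted input. So at least a $\beta\gamma_0$ fraction of the pairs $(c,r)$ fail at this $z$.

\paragraph{Step 2: translated queries to constant-size symbols.}
Pad all strings of a first proof to length $\kappa=\lceil\log k\rceil^b$, where $b$ is a constant integer. Apply Lemma~\ref{lem:code} again, to messages of length $\kappa$, with
\[
D'=2b,\qquad m'=D'\left\lceil\sqrt{\lceil\log k\rceil}\right\rceil,\qquad p'>D'\text{ a fixed prime}.
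\]
This is possible because $\binom{m'+D'-1}{D'}\ge(m'/D')^{D'}\ge\kappa$. Denote the resulting objects by $e'_i$, $P'$, $U'$, and $U'_+$. Then $|U'_+|=k^{o(1)}$. Put $V=U\times U'$ and $V_+=U_+\times U'_+$, so that $|V_+|\le9|V|$.

A \emph{second proof} consists of tables $g:V_+\to\F_{p'}$ and $\pi_c:V_+\to\F_{p'}$ for $c\in\mathcal C$. Each $z'\in U'$ decodes it into a first proof, as follows. Bit $i$ of $G(z)$ is $1$ exactly when $s\mapsto g(z,z'+[se'_i])$ is a polynomial of degree at most $D'$ whose coefficient of $s^{D'}$ is $1$. The string $\Pi_c(z)$ is decoded from $\pi_c$ in the same way. For $v=(z,z')\in V$, the test $(c,r,v)$ is the test $(c,r,z)$ on the first proof decoded by $z'$.

Any first proof can be encoded by setting $g(z,z')=P'_{G(z)}(z')$ and $\pi_c(z,z')=P'_{\Pi_c(z)}(z')$, and then every $z'$ decodes it correctly. So for a satisfiable formula, some second proof passes all tests. For a far formula, Step~1 applies separately to each $z'$, so every second proof fails at least a $\beta\gamma_0$ fraction of the tests.

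The test $(c,r,v)$ reads only $g$ and $\pi_c$. It reads them at $q'=qp'$ points $v+\sigma_j(c,r)$, $j\in[q']$, where the shifts $\sigma_j(c,r)$ do not depend on $v$.

\paragraph{Step 3: constantly many increasing maps.}
Order $\Omega=\mathcal C\times[r_0]\times V_+$ lexicographically, using the lexicographic order on lattice points in the last coordinate. For each $(c,r,v)\in\Omega$, introduce a variable with values in $\F_{p'}^2$. It is intended to hold a copy of $(g(v),\pi_c(v))$. We impose the following constraints.
\begin{enumerate}
\item[(a)] For $v\in V$, the test $(c,r,v)$ accepts the copies at the points $(c,r,v+\sigma_j(c,r))$, $j\in[q']$.
\item[(b)] For each map $\psi$ given by (T3) on the ordered set $\mathcal C\times[r_0]$, the variables $(c,r,v)$ and $(\psi(c,r),v)$ agree in their first component, whenever $\psi(c,r)$ is defined.
\item[(c)] For each map $\psi$ given by (T3) on $[r_0]$, the variables $(c,r,v)$ and $(c,\psi(r),v)$ agree in their second component, whenever $\psi(r)$ is defined.
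\end{enumerate}
This gives $1+2d_0$ families of constraints, each indexed by a subset of $\Omega$. Within each family, \emph{the $j$-th variable of a constraint is a strictly increasing function of its index}. In (a), this holds because $(c,r)$ is unchanged and $v$ is translated. In (b) and (c), it holds because $\psi$ is strictly increasing.

For a satisfiable formula, all constraints can be satisfied. For a far formula, suppose that an assignment violates $t$ constraints. Define $g(v)$ to be a most frequent value among its copies, over all $(c,r)$. Define $\pi_c(v)$ in the same way, over all $r$. By (T3), at most $t/\alpha$ variables disagree with these tables. Each variable occurs in at most $q'$ constraints of type (a). So the tables fail at most $t+q't/\alpha$ tests. By Step~2, they fail at least $\beta\gamma_0|\Omega|/9$ tests. Hence $t\ge\gamma_1|\Omega|$ for a constant $\gamma_1>0$.

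\paragraph{Step 4: the graph.}
Let $H$ have a vertex $(f,\lambda,\omega)$ for each family $f$, each constraint of $f$ with index $\omega$, and each tuple $\lambda$ that is a satisfying assignment to its variables. Order the vertices lexicographically. Join two vertices if they give different values to a common variable. Then $H$ has $N=O(|\Omega|)$ vertices, and its independence number is the maximum number of constraints that can be satisfied simultaneously.

Each edge arises because the $j$-th variable of some $(f,\lambda,\omega)$ is the $j'$-th variable of some $(f',\lambda',\omega')$. Choose one such reason for each edge, and classify the edges by $(f,\lambda,j,f',\lambda',j')$. There are constantly many classes. Within a class, $\omega'$ is a strictly increasing function of $\omega$, by Step~3. So $H$ is $K$-monotone for a constant $K$.

Let $c_*$ be the number of constraints, and put $\theta=N-c_*+\lceil\gamma_1|\Omega|\rceil$. A satisfiable formula gives $\tau(H)=N-c_*\le\theta-\gamma'N$ for a constant $\gamma'>0$. A far formula gives $\tau(H)\ge\theta$. If $\theta\notin[0,N]$, the answer is immediate, so we may exclude this case. This proves Theorem~\ref{thm:mono}.\qed

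\section{An approximation scheme for riders with inertia}\label{sec:alg}
The instances of Section~\ref{sec:hard} depend on very small differences between distances. We now show that this is unavoidable.

\begin{theorem}\label{thm:alg}
Fix rationals $\varepsilon,\delta\in(0,1]$. There is a randomized polynomial-time algorithm for games in connected planar graphs with positive integer edge lengths, and for games in the Euclidean plane with integer coordinates, with the following guarantee. With probability at least $1/2$, it returns a strategy whose Stackelberg payoff with inertia $\delta$ is at least $\opt-\varepsilon n$.
\end{theorem}

By Lemma~\ref{lem:plan}, it suffices to find a $\delta$-plan of that value. We first reduce the Euclidean case to graphs. Apply Lemma~\ref{lem:draw} with $e=\delta/6$, and move each robotaxi of Firm~2 to the end of a new pendant edge of length $e$, measured in the units of the plane. Every plan in the plane remains a plan in the graph. Conversely, consider a $(\delta/2)$-plan $(M,T)$ in the graph. For $(x,y)\in M$ and $z\notin T$, the Euclidean distances satisfy
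\[
d(x,y)\le(1+\delta/2)\,(d(x,z)+\delta/3).
\]
Nonzero distances are at least $1$, so this implies $d(x,y)\le(1+\delta)d(x,z)$. From now on, $d$ is the metric of a planar graph $G$.

We use the following results.
\begin{enumerate}
\item[(T4)] \emph{Padded partitions}~\cite{KPR,AGGNT}. There is a constant $c_0$ such that, for every $\Delta>0$, one can sample in polynomial time a partition of $V(G)$ into sets of $d$-diameter at most $\Delta$, such that each ball of radius $r$ is split with probability at most $c_0r/\Delta$.
\item[(T5)] \emph{Additive embeddings}~\cite{FKS,CCLMST}. For $\zeta\in(0,1)$, an edge-weighted planar graph of diameter $\Delta$ can be embedded in polynomial time into a graph of treewidth $O(\zeta^{-4})$, so that no distance decreases and none increases by more than $\zeta\Delta$.
\item[(T6)] \emph{Weak reachability}~\cite{BP}. Given an edge-weighted $K_h$-minor-free graph and $\xi>0$, one can compute in polynomial time a linearly ordered partition of its vertices into parts that induce connected subgraphs of diameter at most $\xi$, with the following property. Say that a part $A$ \emph{$r$-reaches} a part $A'$ if some path of length at most $r$ joins them and meets no part earlier than $A'$. For $r>\xi$, the number of parts that any part $r$-reaches is bounded by a function of $h$ and $r/\xi$.
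\end{enumerate}

\subsection{Approximating distances at one scale}
\begin{lemma}\label{lem:hubs}
Fix an integer $\Lambda\ge1$. Let $\xi>0$, and let $S\subseteq V(G)$ have diameter at most $\Lambda\xi$. One can compute in polynomial time a bipartite graph $\mathcal B$ between $S$ and a set of \emph{hubs}, with edge labels $\ell(s,h)\in\{0,\dots,\Lambda+3\}$, such that the following holds. The treewidth of $\mathcal B$ is bounded by a function of $\Lambda$. For all $s,s'\in S$, the minimum $\hat d(s,s')$ of $\ell(s,h)+\ell(s',h)$ over common neighbours $h$ satisfies
\[
d(s,s')\le\xi\,\hat d(s,s')\le d(s,s')+5\xi .
\]
\end{lemma}
\begin{proof}
The ball of radius $2\Lambda\xi$ around a vertex of $S$ induces a planar graph of diameter at most $4\Lambda\xi$ that preserves the distances in $S$. By (T5), embed it with additive error $\xi$ into a graph $G'$ of bounded treewidth. Such a graph excludes a fixed clique minor, so we can apply (T6) to $G'$ with $r=(\Lambda+1)\xi$.

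The hubs are the parts. Choose a vertex $v_h$ in each part $h$. Join $s$ to $h$ if the part of $s$ $r$-reaches $h$, and set $\ell(s,h)=\lceil d_{G'}(s,v_h)/\xi\rceil\le\Lambda+3$. The lower bound on $\hat d$ is the triangle inequality. For the upper bound, a shortest path from $s$ to $s'$ in $G'$ has length at most $r$. The earliest part $h$ that it meets is therefore a common neighbour of $s$ and $s'$. The detour to $v_h$ costs at most $2\xi$, rounding costs at most $2\xi$, and the embedding costs at most $\xi$.

Let $R_h$ be the union of the parts that $r$-reach $h$. Every part met by a witnessing path also $r$-reaches $h$, so $R_h$ is connected in $G'$. Each vertex lies in a bounded number of these sets. In a tree decomposition of $G'$, add $h$ to every bag that meets $R_h$, and discard the vertices of $G'$ outside $S$. The result is a tree decomposition of $\mathcal B$ of bounded width.
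\end{proof}

\subsection{Separating the scales}
Fix integers $g\ge\max\{28/\delta,\,8c_0/\varepsilon\}$ and $k\ge4/\varepsilon$, and put $\Lambda=g^{2k}$. Choose $s\in\{0,\dots,k-1\}$ uniformly at random, and let $\Delta_j=g^{2kj-2s-1}$. Let $J\ge1$ be the least integer for which $\Delta_J/g$ is at least the diameter of $G$.

For each $j\in[J]$, sample a partition from (T4) with diameter $\Delta_j$. The \emph{clusters} of level $j$ are the classes of the common refinement of the partitions $j,\dots,J$. The clusters of level $0$ are the single vertices. The clusters form a forest of polynomial size.

Consider a cluster $C$ of level $j\ge1$, and put $\xi=\Delta_{j-1}$. Apply Lemma~\ref{lem:hubs} to a set containing one vertex from each child of $C$, and identify each child with its chosen vertex. Children have diameter at most $\xi$. So for children $A,A'$ and vertices $u\in A$ and $u'\in A'$,
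\begin{equation}\label{eq:approx}
d(u,u')-2\xi\le\xi\,\hat d(A,A')\le d(u,u')+7\xi .
\end{equation}

Fix a set $W\subseteq Z$, which will be the complement of $T$. An integer $\rho\in[26/\delta,\Lambda]$ is an \emph{admissible radius} for a child $A$ if
\begin{itemize}
\item $\xi\rho\le d(A,V(G)\setminus C)$, where the distance to the empty set is infinite, and
\item $\rho\le\hat d(A,A')$ for every child $A'$ that contains a robotaxi of $W$.
\end{itemize}
A pair $(x,y)\in X\times Y$ with $x$ in child $A$ and $y$ in child $A'$ is \emph{certified at $C$} if $\hat d(A,A')\le\rho+10$ for some admissible radius $\rho$ of $A$. A pair at distance $0$ is certified at its cluster of level $0$. Certification at $C$ depends only on the part of $W$ that lies in $C$.

\begin{lemma}\label{lem:cert}
If every pair of a matching $M$ is certified, then $(M,Z\setminus W)$ is a $\delta$-plan. With probability at least $1/2$, there are such $M$ and $W$ with $|M|+|W|-n\ge\opt-\varepsilon n$.
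\end{lemma}
\begin{proof}
Let $(x,y)$ be certified with radius $\rho$, and let $z\in W$. By~\eqref{eq:approx}, $d(x,y)\le\xi(\rho+12)$ and $d(x,z)\ge\xi(\rho-7)$. Since $\rho\ge26/\delta$, we get $d(x,y)\le(1+\delta)d(x,z)$. This proves the first claim.

For the second, take an optimal plan $(M,T)$ and put $W=Z\setminus T$. Consider $(x,y)\in M$ with $r=d(x,y)\ge1$. The open intervals $(\Delta_j/g,\,g\Delta_j)$ are pairwise disjoint over all $j$ and $s$. So with probability at least $1-1/k$, we have $g\Delta_{j-1}\le r\le\Delta_j/g$ for some $j\in[J]$. Given this, the closed ball of radius $r$ around $x$ lies in one cluster $C$ of level $j$, except with probability at most $\sum_{i\ge j}c_0r/\Delta_i\le2c_0/g$. The total failure probability is at most $\varepsilon/2$.

Suppose that neither failure occurs, and let $A$ and $A'$ be the children of $C$ containing $x$ and $y$. Put $\rho=\lfloor r/\xi\rfloor-2$, so that $26/\delta\le g-2\le\rho\le\Lambda$. We have $d(A,V(G)\setminus C)\ge r-\xi$, and every $z\in W$ satisfies $d(x,z)\ge r$. By~\eqref{eq:approx}, $\rho$ is admissible and $\hat d(A,A')\le\rho+10$. So $(x,y)$ is certified. By Markov's inequality, with probability at least $1/2$, at most $\varepsilon n$ pairs of $M$ are uncertified. Delete them.
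\end{proof}

\subsection{The dynamic program}
It remains to maximize $|M|+|W|$ over certified matchings. A \emph{solution in $C$} consists of a set $W$ of robotaxis of Firm~2 in $C$ and a matching $M$ whose pairs are certified at $C$ or at its descendants. Its \emph{signature} is $(|M|,|W|)$. We compute all signatures bottom-up. Clusters of level $0$ are trivial.

At a cluster $C$ of higher level, certification depends only on which children contain the two members of a pair and on which children meet $W$. So we need to know only the signature of the solution in each child. A solution in $C$ is then described by the following choices.
\begin{itemize}
\item Each child $A$ chooses one of its signatures $(k_A,w_A)$. It may also choose an integer radius $\rho_A\in[26/\delta,\Lambda]$ with $\xi\rho_A\le d(A,V(G)\setminus C)$. One radius suffices, since the largest admissible one certifies all its pairs.
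\item Each hub $h$ chooses $\lambda_h\in\{0,\dots,\Lambda+3,\infty\}$. For each edge $Ah$ of $\mathcal B$, we require $\lambda_h\le\ell(A,h)$ if $w_A>0$, and $\rho_A\le\ell(A,h)+\lambda_h$ if $A$ has a radius. Suitable values $\lambda_h$ exist exactly when all chosen radii are admissible.
\item Along each edge $Ah$, the child sends $b_{A,h}$ robotaxis of Firm~1. For each label $i$, it also sends $a_{A,h,i}$ riders, to be matched to robotaxis that reach $h$ along an edge of label $i$. We allow $a_{A,h,i}>0$ only if $A$ has a radius and $\ell(A,h)+i\le\rho_A+10$.
\end{itemize}
These nonnegative integers must satisfy
\[
\sum_{h,i}a_{A,h,i}\le|X\cap A|-k_A,\qquad \sum_hb_{A,h}\le|Y\cap A|-k_A,\qquad \sum_Aa_{A,h,i}=\sum_{A:\,\ell(A,h)=i}b_{A,h},
\]
for all $A$, $h$, and $i$. The resulting signature is $\left(\sum_A k_A+\sum_{A,h} b_{A,h},\ \sum_A w_A\right)$.

We find all feasible signatures by dynamic programming over a bounded-width tree decomposition of $\mathcal B$, processing each edge once. For each child in the current bag, a state stores its signature, its radius, and its two partial sums. For each hub in the bag, it stores $\lambda_h$ and the partial balance of each of its $\Lambda+4$ equations. It also stores the two running totals of the signature. The sum constraints of a vertex are checked when it leaves the decomposition. A state consists of constantly many entries with $O(n)$ possible values each, so the computation takes polynomial time.

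Finally, in each cluster of level $J$, choose a signature with maximum sum and recover the solution by backtracking. Lemmas~\ref{lem:plan} and~\ref{lem:cert} complete the proof of Theorem~\ref{thm:alg}.\qed

\section{Conclusion and open problems}\label{sec:open}
In the Euclidean plane and in planar graphs, the leader cannot tell a hopeless market from one in which it can keep a constant fraction of the riders, unless $\mathrm{P}=\mathrm{NP}$. Any constant amount of rider inertia lets it match the original optimum up to an arbitrarily small fraction of the riders.

Our constant $\gamma$ is very small, and we have not computed it. What is the best additive error achievable in the plane without inertia? The exponent in the running time of Theorem~\ref{thm:alg} grows rapidly with $1/\varepsilon$ and $1/\delta$. Can it be made independent of both? Finally, can the exact algorithm of~\cite{CKRSS} for the line be extended to trees?

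\end{document}
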